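\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Const}{\mathrm{Const}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}

\title{Sheaf Models of Intuitionistic Set Theory:\\ Definability, Completeness and Exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is about the models of intuitionistic set theory $\IZF$ that live in Grothendieck toposes. Its purpose is to axiomatise their common theory by a single sentence, and to determine in which of them the category of classes is exact.

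Every Grothendieck topos contains a model of $\IZF$, obtained by iterating the power object functor along the ordinals of a classical metatheory \cite{fourman,hayashi}. These \emph{sheaf models} include the topological and Heyting-valued models, as well as the forcing extensions and symmetric extensions of classical set theory. Algebraic Set Theory \cite{jm} replaces the external recursion by elementary axioms on a category with small maps. In \cite{bm1}, van den Berg and Moerdijk proved that $\IZF$ and $\CZF$ are complete for \emph{exact} categories with small maps, by passing from a syntactic category of classes to its exact completion. They conjectured that this step cannot be skipped, because Scott's trick \cite{scott} for forming quotients of classes has no evident constructive substitute.

A completeness theorem of this kind says little about sheaf models proper. These validate much more than $\IZF$, for example excluded middle for arithmetical formulas. What sets them apart is the classical universe over which they are built, and on the face of it this is external information. Three questions arise.
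\begin{itemize}
\item[(i)] Can a sheaf model define the classical universe it was built over?
\item[(ii)] Which axioms must be added to $\IZF$ to obtain exactly the statements valid in all sheaf models?
\item[(iii)] When is the category of classes of a sheaf model exact?
\end{itemize}
We answer all three, for arbitrary Grothendieck toposes over $\ZFC$.
\begin{itemize}
\item[(a)] One formula, with two parameters, defines the class of constant sets in every sheaf model (Theorem \ref{definability}).
\item[(b)] There is a sentence {\bf (Sh)} such that $\IZF+{\bf (Sh)}$ proves $\phi$ iff $\ZFC$ proves that $\phi$ is valid in every sheaf model (Theorem \ref{completeness}). It says that the universe is itself a sheaf model over a classical inner model. By (a), this is a first-order statement.
\item[(c)] The category of classes of a sheaf model is exact iff the model validates
\begin{description}
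\item[(W)] For every truth value $p$ there is a relation on a set which is well-founded if and only if $p$ holds.
\end{description}
The same condition governs the existence of cardinals (Theorem \ref{exactness}).
\end{itemize}
It follows that the categories of classes of $\IZF$ and $\CZF$ are not exact, as conjectured in \cite{bm1}. On the other hand, exactness does not imply excluded middle, for it holds in sheaves over any metric space.

To see what is involved in (c), recall that Scott's trick replaces an equivalence class by the set of its members of least rank. In a Kripke model an equivalence class may acquire members of lower rank at a later node, and the set chosen earlier would then have to lose elements. What one needs is a way of recording a set such that the record is erased as soon as a given proposition $p$ becomes true. The principle {\bf (W)} provides such records. Once the constant sets are definable, they suffice to form every quotient.

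The closest earlier work is classical. Laver \cite{laver} and Woodin \cite{woodin} proved that a model of $\ZFC$ is definable in its set-forcing extensions. Reitz \cite{reitz} showed that being a forcing extension is a first-order property, and Usuba \cite{usuba} treated symmetric extensions. Our proof of (a) uses Hamkins's cover and approximation properties \cite{hamkins}, and the alternating chain in Lemma \ref{unique} is adapted from his proof of Laver's theorem, as given in \cite{reitz}. The new difficulty is that a sheaf model has neither choice nor excluded middle, and has many ordinals besides the constant ones. So the constant ordinals have to be recognised together with their constant subsets. On the intuitionistic side, the completeness theorems of \cite{simpson,abss,bm1} concern abstract categories of classes or ideals over elementary toposes. We know of no earlier axiomatisation of the set theory of Grothendieck toposes.

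Our results have limits. The base must satisfy $\ZFC$, so we do not treat sheaves over a predicative base \cite{bm3}, nor realisability. The quotients constructed in (c) use parameters.

The contents of the paper are as follows. Section 2 recalls sheaf models, and Section 3 proves (a). Section 4 introduces the axiom {\bf (Sh)}, whose soundness and completeness are established in Sections 5 and 6. Section 7 is devoted to exactness.

\part*{The setting}

We work in $\ZFC$, and write $R_\alpha$ for the set of sets of rank below $\alpha$. Inside $\IZF$ (see Appendix A), an ordinal is a transitive set of transitive sets, and $V_\alpha=\bigcup_{\beta\in\alpha}\Pow V_\beta$. A truth value is a subset $p$ of $1=\{0\}$, and we also write $p$ for the formula $0\in p$. A relation is well-founded when it admits proofs by induction, that is, when each of its points is accessible.

\section{Sheaf models}

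Let $\E$ be a Grothendieck topos. Put $V^\E_0=0$ and $V^\E_{\alpha+1}=P(V^\E_\alpha)$, and take colimits at limit ordinals. Each $V^\E_\alpha$ carries a membership relation, whose transpose is the inclusion $V^\E_\alpha\rightarrowtail V^\E_{\alpha+1}$.

\begin{defi}
For a formula $\phi(x_1,\dots,x_n)$ of set theory, subobjects $\sem{\phi}_\alpha$ of $(V^\E_\alpha)^n$ are defined by induction on $\phi$. Atomic formulas and connectives are interpreted as in the internal logic of $\E$. For a quantifier $Q$, restrict $\sem{\phi}_\beta$ to $(V^\E_\alpha)^n\times V^\E_\beta$ and apply $Q$ along the projection. The result is monotone in $\beta$, hence eventually constant, and its eventual value is $\sem{Qy\,\phi}_\alpha$.

A \emph{set at stage $c$} is a map $c\to V^\E_\alpha$ for some $\alpha$. It is \emph{global} if $c=1$. For sets $\vec x$ at stage $c$ we obtain $\sem{\phi(\vec x)}\in\Sub(c)$ by pullback. We call $\phi(\vec x)$ \emph{valid} when this subobject is all of $c$.
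\end{defi}

Universal statements may be checked at the stages in a generating family. We will use the following standard facts \cite{fourman,hayashi,blassscedrov}.
\begin{description}
\item[(M1)] The axioms of $\IZF$ are valid, and validity is closed under intuitionistic deduction.
\item[(M2)] A global set $x$ has an \emph{extent}, the subobject of some $V^\E_\alpha$ formed by its elements. Every subobject of $V^\E_\alpha$ is an extent. Functions, products, subsets, power sets and quotients of global sets correspond to the same notions for their extents.
\item[(M3)] Every set $x$ of the metatheory gives a global set $\check x$, whose extent is the constant sheaf on $x$. Quantifiers over $\check x$ are joins and meets indexed by $x$. A bounded formula which is true of $\vec x$ is valid of the corresponding sets $\check x$. The extent of $V_{\check\alpha}$ is $V^\E_\alpha$. An $I$-indexed family of global sets gives a global function on $\check I$, whose disjoint union has the coproduct as its extent.
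\end{description}
We call $x$ \emph{constant} when it is locally of the form $\check y$. Thus the truth value of ``$x$ is constant'' is $\bigvee_y\sem{x=\check y}$. By {\bf (M3)}, a function defined from constant data by a recursion with bounded clauses is constant. Indeed, if $f$ is the solution in the metatheory, then $\check f$ satisfies the same clauses, and solutions are unique.

The next reduction goes back to Fourman and Freyd \cite{fourman,freyd}.

\begin{lemm}\label{wfpart}
Every sheaf model is the model in a Grothendieck topos all of whose objects are isomorphic to extents.
\end{lemm}
\begin{proof}
Let $\E_0$ be the full subcategory of objects which embed in some $V^\E_\alpha$. By {\bf (M2)} and {\bf (M3)} it is closed under finite limits, subobjects, power objects, quotients and small coproducts. It is generated by those quotients of generators of $\E$ which belong to it. So it is a Grothendieck topos by Giraud's theorem. It has the same objects $V^\E_\alpha$ and the same subobject lattices as $\E$, hence the same model.
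\end{proof}

\part*{A first-order description of sheaf models}

In this part we first show that a sheaf model can recognise its constant sets. We then use this to write down an axiom, and prove it sound and complete.

\section{Defining the constant sets}

Fix a generating set $\mathcal G$ of $\E$ and an infinite cardinal $\kappa$ with $|\Sub(c)|\le\kappa$ for all $c\in\mathcal G$. Put
\[ k=\check\kappa,\qquad z=(\Pow(\kappa^{++}))^{\vee}, \]
where $(-)^\vee$ is the operation $x\mapsto\check x$. The rest of this section is taken up by the proof of the following theorem.

\begin{theo}\label{definability}
There is a formula $\Const(x,k,z)$, independent of $\E$ and $\kappa$, such that for every set $x$ at any stage
\[ \sem{\Const(x,k,z)}=\bigvee_y\sem{x=\check y}. \]
\end{theo}

Call a set \emph{thin} when it is the range of a partial function on $k$. For an ordinal $\beta$ of the metatheory, put
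\[ P_\beta=(\Pow\beta)^\vee,\qquad Q_\beta=\{X\subseteq\beta: |X|\le\kappa\}^\vee. \]
The members of $P_\beta$ are the constant subsets of $\check\beta$, and the members of $Q_\beta$ are thin.

\begin{lemm}\label{coverapprox}
The following statements are valid.
\begin{enumerate}
\item Every thin subset of $\check\beta$ is contained in a member of $Q_\beta$.
\item If $S\subseteq\check\beta$ and $S\cap X\in P_\beta$ for all $X\in Q_\beta$, then $S\in P_\beta$.
\end{enumerate}
\end{lemm}
\begin{proof}
For 1, let $f$ be a set at a stage $c\in\mathcal G$, and let $u$ be the truth value of ``$f$ is a partial function from $\check\kappa$ to $\check\beta$''. For fixed $\xi<\kappa$, the subobjects $u\wedge\sem{f(\check\xi)=\check\eta}$ with $\eta<\beta$ are pairwise disjoint. So at most $\kappa$ of them are non-zero. Let $Y$ be the set of those $\eta$ which give a non-zero value for some $\xi$. Then $|Y|\le\kappa$ and $u\le\sem{\mathrm{ran}(f)\subseteq\check Y}$.

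For 2, let $S$ be at a stage $c\in\mathcal G$. The function $\xi\mapsto\sem{\check\xi\in S}$ on $\beta$ takes at most $\kappa$ values. Choose a set $X$ of representatives for its fibres, and let $r:\beta\to X$ send each ordinal to its representative. For every $Z\subseteq\beta$ we have
\[ \sem{S\subseteq\check\beta\wedge S\cap\check X=\check Z}\le\sem{S=(r^{-1}Z)^\vee}. \qedhere \]
\end{proof}

For a set $B$, define the collapse $\pi_B$ in $\IZF$ by the recursion $\pi_B(x)=\{\pi_B(y):y\in x\cap B\}$.

\begin{defi}
In $\IZF$, and relative to $k$ and $z$, a \emph{basic family} on an ordinal $a$ is a set $N\subseteq\Pow a$ satisfying the following conditions.
\begin{description}
\item[(B1)] $N$ is closed under binary intersections.
\item[(B2)] (Cover) Every thin subset of $a$ is contained in a thin member of $N$.
\item[(B3)] (Approximation) If $S\subseteq a$ and $S\cap D\in N$ for all thin $D\in N$, then $S\in N$.
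\item[(B4)] If $B\in N$ and $\pi_B[B]\subseteq\bigcup z$, then a subset $A$ of $B$ belongs to $N$ iff $\pi_B[A]\in z$.
\end{description}
\end{defi}

\begin{lemm}\label{exists}
It is valid that $P_\beta$ is a basic family on $\check\beta$.
\end{lemm}
\begin{proof}
Condition {\bf (B1)} is clear, while {\bf (B2)} and {\bf (B3)} follow from Lemma \ref{coverapprox}. For {\bf (B4)}, note that if $B\in P_\beta$, then the restriction of $\pi_B$ to $B$ is a constant injection. So a subset of $B$ is constant iff its image is. Moreover, the constant subsets of $\bigcup z$ are precisely the members of $z$.
\end{proof}

In the converse we may not assume that the ordinal $a$ is constant, or even that membership in it is decidable.

\begin{lemm}\label{unique}
The following is valid: if $a\subseteq\check\beta$ is transitive and $N$ is a basic family on $a$, then $a\in P_\beta$ and $N=\{S\in P_\beta:S\subseteq a\}$.
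\end{lemm}
\begin{proof}
Let $a$ and $N$ be sets at a stage $c\in\mathcal G$, and let $u\in\Sub(c)$ be the truth value of the hypothesis. We say that $\psi$ holds on $u$ when $u\le\sem{\psi}$.

Let $X\subseteq\beta$ have size at most $\kappa$. We first construct, in the metatheory, a set $B$ with $X\subseteq B\subseteq\beta$ and $|B|\le\kappa^+$ such that $\check B\cap a\in N$ holds on $u$.

For any $Y\subseteq\beta$ of size at most $\kappa$, the set $\check Y\cap a$ is thin. By {\bf (B2)} and Lemma \ref{coverapprox}(1),
\[ u\le\bigvee_{Y'}\sem{\exists C\in N\,(\check Y\cap a\subseteq C\subseteq\check Y')}, \]
where $Y'$ ranges over the subsets of $\beta$ of size at most $\kappa$. The terms of this join increase with $Y'$, and take at most $\kappa$ different values. So a single $Y'\supseteq Y$ suffices. Starting from $X$, iterating the passage from $Y$ to $Y'$ and taking unions at limits, we obtain an increasing chain $(X_\xi)_{\xi<\kappa^+}$ of sets of size at most $\kappa$. Let $B$ be its union.

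If $|Y|\le\kappa$, then $Y\cap B\subseteq X_\xi$ for some $\xi$, because $\kappa^+$ is regular. Therefore it holds on $u$ that for every $Y\in Q_\beta$ there is a $C\in N$ with
\[ Y\cap\check B\cap a\subseteq C\subseteq\check B. \]
Now argue on $u$. Let $D\in N$ be thin. Choose $Y\in Q_\beta$ containing $D$, and choose $C$ as just displayed. Then $(\check B\cap a)\cap D=C\cap D$, which belongs to $N$ by {\bf (B1)}. So $\check B\cap a\in N$ by {\bf (B3)}, as required.

Continue to argue on $u$, and write $B'=\check B\cap a$. Since $a$ is transitive, $\pi_{B'}$ agrees with $\pi_{\check B}$ on $B'$. Since the order type of $B$ is less than $\kappa^{++}$, condition {\bf (B4)} applies to $B'$. As $\pi_{\check B}$ is a constant injection on $\check B$, we get for every $A\subseteq B'$:
\[ A\in N\iff\pi_{\check B}[A]\in z\iff A\in P_\beta. \]
In particular $B'\in P_\beta$, and hence $\check X\cap a=\check X\cap B'\in P_\beta$. As $X$ was arbitrary, the following holds on $u$:
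\begin{quote}
$(*)$ For every $X\in Q_\beta$ we have $X\cap a\in P_\beta$, and a subset of $X\cap a$ belongs to $N$ iff it belongs to $P_\beta$.
\end{quote}

Lemma \ref{coverapprox}(2) now gives $a\in P_\beta$. Let $S\in N$ and $X\in Q_\beta$. By $(*)$ we have $X\cap a\in N$, so $S\cap X=S\cap(X\cap a)\in N$. By $(*)$ again, $S\cap X\in P_\beta$. Hence $S\in P_\beta$ by Lemma \ref{coverapprox}(2).

Conversely, let $S\in P_\beta$ be a subset of $a$, and let $D\in N$ be thin. We have just seen that $D\in P_\beta$, and $D$ is contained in some $X\in Q_\beta$. So $S\cap D$ is a subset of $X\cap a$ belonging to $P_\beta$, and therefore to $N$. Hence $S\in N$ by {\bf (B3)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{definability}]
Call an ordinal $a$ \emph{settled} when every $b\in a\cup\{a\}$ carries a basic family. Constant ordinals are settled by Lemma \ref{exists}.

For the converse, we show by induction on $\alpha$ that it is valid that every settled $a\subseteq V_{\check\alpha}$ belongs to $(\alpha+1)^\vee$. Each $b\in a$ is settled and is contained in $V_\gamma$ for some $\gamma\in\check\alpha$. So $b\in\check\alpha$ by the induction hypothesis. Thus $a\subseteq\check\alpha$, and Lemma \ref{unique} gives $a\in P_\alpha$. Being transitive, $a$ belongs to $(\alpha+1)^\vee$. We conclude that the settled ordinals are the constant ones, and that the only basic family on such an ordinal consists of its constant subsets.

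Let $\Const(x,k,z)$ say that there are a settled ordinal $a$, a basic family $N$ on $a$, and elements $A\in N$ and $\lambda\in a$, such that $x$ is in the range of the function $g$ on $\lambda$ defined by
\[ g(\xi)=\{g(\eta):\eta\in\xi\ \wedge\ \lambda\cdot\xi+\eta\in A\}. \]
Here $\alpha+\beta=\alpha\cup\{\alpha+\gamma:\gamma\in\beta\}$ and $\alpha\cdot\beta=\bigcup_{\gamma\in\beta}(\alpha\cdot\gamma+\alpha)$. If the formula holds, then $A$ and $\lambda$ are constant, hence so are $g$ and $x$.

Conversely, given $y$, enumerate the transitive closure of $\{y\}$ as $(g(\xi))_{\xi<\lambda}$, without repetitions and in order of non-decreasing rank. Put $A=\{\lambda\cdot\xi+\eta:g(\eta)\in g(\xi)\}$. For any $\alpha>\lambda\cdot\lambda$, the sets $\check\alpha$, $P_\alpha$, $\check A$ and $\check\lambda$ witness $\Const(\check y,k,z)$.
\end{proof}

\section{An axiom for sheaf models}

Throughout this section we work in $\IZF$. Classes are definable with parameters, and $\phi^M$ is the relativisation of $\phi$ to a class $M$.

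\subsection{Classical bases}

\begin{defi}
A class $M$ is a \emph{classical base} when it satisfies the following conditions.
\begin{description}
\item[(C1)] $M$ is transitive, $\omega\in M$, and $x\in y\vee x\notin y$ for all $x,y\in M$.
\item[(C2)] If $X\in M$, then $M$ contains every subset of $X$ which is first-order definable with parameters over $(X,\in)$.
\item[(C3)] Every set of elements of $M$ is contained in a transitive member of $M$.
\item[(C4)] The axiom of choice holds relativised to $M$.
\end{description}
\end{defi}

Satisfaction in set structures is definable by recursion on formulas, so these conditions amount to a single formula. The next lemma is the intuitionistic form of the usual criterion for inner models.

\begin{lemm}\label{base}
If $M$ is a classical base and $\ZFC$ proves the sentence $\phi$, then $\phi^M$ holds.
\end{lemm}
\begin{proof}
Any finitely many elements of $M$ belong to a transitive member of $M$, by {\bf (C3)}. So by {\bf (C2)}, a bounded formula with parameters in $M$ cuts out of each $X\in M$ a member of $M$. By {\bf (C1)}, such formulas are decidable.

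We associate to each formula $\phi(\vec x)$ a bounded formula $\theta(\vec x,\vec w)$ with the following property: for every $X\in M$ there are $\vec w\in M$ such that $\phi^M(\vec x)\leftrightarrow\theta(\vec x,\vec w)$ for all $\vec x\in X$. It then follows that $\phi^M$ is decidable on $M$.

Atomic formulas and connectives present no difficulty. For $\exists y\,\phi$, apply Collection to the set of those $\vec x\in X$ for which there is a witness in $M$. By {\bf (C3)} there is a $Y\in M$ which includes $X$ and contains a witness for each of them. Take parameters $\vec w$ which work for $\phi$ on $Y$, and use the formula $\exists y\in Y\,\theta$. For $\forall y\,\phi$, the induction hypothesis makes $\phi^M$ decidable, so we may treat $\neg\exists y\,\neg\phi$ instead.

Thus $M$ satisfies classical logic and Separation. Collection in $M$ follows from Collection and {\bf (C3)}. For $x,y\in M$, the sets $\{x,y\}$, $\bigcup x$ and $M\cap\Pow x$ are contained in members of $M$ by {\bf (C3)}, which gives Pairing, Union and Power set. Extensionality and Set induction pass to transitive classes. Infinity and Choice hold by {\bf (C1)} and {\bf (C4)}.
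\end{proof}

\subsection{Logical points}

Let $M$ be a classical base. Let $(C,J)$ be a site in $M$ such that $C$ has finite limits, and let $\E$ be its topos of sheaves as computed in $M$. A \emph{point} of this site is a functor $A$ from $C$ to sets which preserves finite limits and sends covers to jointly surjective families. We require $A$ to be a set, but not to belong to $M$.

For a presheaf $Y$ in $M$, let $A^*Y$ be the quotient of $\sum_{c\in C}Y(c)\times A(c)$ by the equivalence relation generated by
\[ (Y(f)(y),a)\sim(y,A(f)(a)). \]

\begin{lemm}\label{point}
The functor $A^*$ from $\E$ to sets preserves finite limits, and the colimits of diagrams in $M$.
\end{lemm}
\begin{proof}
This is the usual construction of an inverse image functor \cite[Chapter VII]{mm}, and the argument is constructive. Finite limits and colimits of presheaves are computed in $M$ as they are in the universe. The functor $A^*$ preserves the latter by its definition. It preserves the former because the category of elements of $A$ is cofiltered. Since $A$ sends covers to jointly surjective families, $A^*$ inverts the maps which are locally injective and locally surjective. In particular it inverts the map from a presheaf to its associated sheaf in $M$.
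\end{proof}

For a sheaf $Y$ in $\E$, the image under $A^*$ of the membership relation on $Y\times PY$ induces a function $A^*(PY)\to\Pow(A^*Y)$. We call $A$ \emph{logical} when this function is a bijection for every $Y$. In that case $A^*$ is a logical functor. It therefore preserves the Heyting operations on subobjects and both quantifiers \cite[A2.3]{elephant}.

We can now state our axiom.
\begin{description}
\item[(Sh)] There are $k$ and $z$ such that $M=\{x:\Const(x,k,z)\}$ is a classical base, every set belongs to $V_\alpha$ for some ordinal $\alpha\in M$, and some site with finite limits in $M$ has a logical point.
\end{description}
This is one sentence in the language of set theory.

\section{Soundness}

\begin{prop}\label{soundness}
The axiom {\bf (Sh)} is valid in every sheaf model. Moreover, $k$, $z$, the site and the point may be chosen to be global.
\end{prop}
\begin{proof}
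By Lemma \ref{wfpart} we may assume that every object of $\E$ is an extent. Choose $k$ and $z$ as in Section 3. By Theorem \ref{definability}, a quantifier over $M$ is a join or meet indexed by all sets of the metatheory. An induction on formulas then shows that $\psi^M(\check x_1,\dots,\check x_n)$ is valid whenever $\psi(x_1,\dots,x_n)$ is true. This gives {\bf (C4)}.

Condition {\bf (C1)} follows from {\bf (M3)}. So does {\bf (C2)}, because the satisfaction relation of a constant structure is defined by a recursion with bounded clauses, and is therefore constant. For {\bf (C3)}, note that a set at any stage is contained in some $V_{\check\alpha}$. An induction on $\alpha$ shows that $\sem{\check y\in V_{\check\alpha}}=0$ unless $y\in R_\alpha$. So the constant elements of the set belong to $\check R_\alpha$, which is a transitive member of $M$. That every set belongs to some $V_{\check\alpha}$ holds by the construction of the model.

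Let $C$ be a small full subcategory of $\E$ which generates $\E$ and is closed under finite limits. Let $J$ consist of the jointly epimorphic families, so that $\E$ is equivalent to the topos of sheaves on $(C,J)$. For each $c\in C$ choose a global set $A(c)$ with extent $c$. By {\bf (M2)} and {\bf (M3)}, these assemble into a global functor $A$ on $\check C$, which is a point of $(\check C,\check J)$.

It remains to see that $A$ is logical, and it suffices to check this on $\check Y$ for each sheaf $Y$ on $(C,J)$. The extent of $A^*\check Y$ is the colimit in $\E$ of the objects $c$, taken over the category of elements $(c,y)$ of $Y$. This colimit is the object of $\E$ corresponding to $Y$, naturally in $Y$. So on extents $Y\mapsto A^*\check Y$ is an equivalence of toposes, and preserves power objects. By {\bf (M2)}, the comparison function for $\check Y$ is a bijection.
\end{proof}

\section{Completeness}

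In the next two results we work in $\IZF+{\bf (Sh)}$, and fix $M$, a site and a logical point $A$ as provided by the axiom. By Lemma \ref{base}, the constructions of Section 2 can be carried out in $M$ for the topos $\E$ of sheaves on this site.

\begin{lemm}\label{values}
For the ordinals $\alpha\in M$ there are bijections $\val_\alpha:A^*V^\E_\alpha\to V_\alpha$ which commute with the inclusions and carry the image under $A^*$ of the membership relation to $\in$.
\end{lemm}
\begin{proof}
Every ordinal in $M$ is zero, a successor or a limit, so we may define $\val_\alpha$ by recursion according to these cases. At zero both sides are empty. At a successor, take the composite
\[ A^*(PV^\E_\alpha)\cong\Pow(A^*V^\E_\alpha)\cong\Pow V_\alpha=V_{\alpha+1}. \]
This extends $\val_\alpha$, because the inclusion of $V^\E_\alpha$ in $PV^\E_\alpha$ is the transpose of membership and $V_\alpha$ is transitive. It respects membership by the definition of the first bijection. At a limit, both sides are the colimit of the earlier stages, by Lemma \ref{point}.
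\end{proof}

\begin{prop}\label{truth}
For every formula $\phi(x_1,\dots,x_n)$ and every ordinal $\alpha\in M$, the bijection $\val_\alpha^n$ maps $A^*\sem{\phi}_\alpha$ onto $\{\vec x\in V_\alpha^n:\phi(\vec x)\}$.
\end{prop}
\begin{proof}
We use induction on $\phi$. Atomic formulas are covered by Lemma \ref{values}, and the connectives are preserved because $A^*$ is logical.

Consider $Qy\,\phi$. For all sufficiently large $\beta\in M$, the subobject $\sem{Qy\,\phi}_\alpha$ is obtained from $\sem{\phi}_\beta$ by restriction and quantification over $V^\E_\beta$. The functor $A^*$ preserves these operations. So by the induction hypothesis, $A^*\sem{Qy\,\phi}_\alpha$ corresponds to
\[ \{\vec x\in V_\alpha^n: Qy\in V_\beta\ \phi(\vec x,y)\} \]
for all sufficiently large $\beta\in M$. Every set $y$ belongs to $V_\beta$ for some $\beta\in M$, which may be taken as large as we please. So the displayed set equals $\{\vec x\in V_\alpha^n:Qy\,\phi(\vec x,y)\}$.
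\end{proof}

\begin{theo}\label{completeness}
For every sentence $\phi$ of set theory, the following are equivalent:
\begin{enumerate}
\item $\IZF+{\bf (Sh)}$ proves $\phi$.
\item $\ZFC$ proves that $\phi$ is valid in the topos of sheaves on every site.
\end{enumerate}
\end{theo}
\begin{proof}
That 1 implies 2 follows from {\bf (M1)} and Proposition \ref{soundness}, which were proved in $\ZFC$. Assume 2, and argue in $\IZF+{\bf (Sh)}$. By Lemma \ref{base}, it is true in $M$ that $\sem{\phi}$ is the terminal object of $\E$. So $A^*\sem{\phi}$ is inhabited, and $\phi$ holds by Proposition \ref{truth}.
\end{proof}

\begin{rema}
If the site in {\bf (Sh)} is required to be a frame with its canonical topology, the same proofs give an axiomatisation of the Heyting-valued models. In the soundness proof one takes $C=\Sub(1)$, all of whose objects are extents.
\end{rema}

\part*{Exactness}

In this final part we use the definability of the constant sets to decide when the exact completion of \cite{bm1} is needed.

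\section{Quotients of classes}

The \emph{category of classes} of a sheaf model is formed like the syntactic category in \cite[Section 8]{bm1}, with validity in place of derivability and with global sets allowed as parameters. This category is regular. So an equivalence relation $E$ on a class has a stable quotient iff there is a class function $q$ for which
\[ q(x)=q(y)\leftrightarrow xEy \]
is valid. By Full separation every equivalence relation is bounded, so exactness and bounded exactness coincide here.

One equivalence relation will play a special part. It is defined on pairs $(p,x)$, with $p$ a truth value and $x$ a set, by the bounded formula
\[ (p,x)\approx(p',y)\iff p=p'\wedge(p\vee x=y). \]

\begin{theo}\label{exactness}
For a sheaf model the following are equivalent:
\begin{enumerate}
\item Its category of classes is exact.
\item The relation $\approx$ has a quotient.
\item The relation ``there is a bijection between $x$ and $y$'' has a quotient.
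\item The principle {\bf (W)} is valid.
\end{enumerate}
\end{theo}

Clearly 1 implies 2 and 3. We show first that each of these implies 4, and then that 4 implies 1.

\subsection{Necessity}

This direction can be proved in $\IZF$ alone. The classes in the next lemma are relatives of Powell's double complements \cite{powell}.

\begin{lemm}\label{small}
For every truth value $p$ and every set $m$ there is a relation which is well-founded if $p$ holds, and whose well-foundedness implies that the class $\{x:p\to x=m\}$ is a set.
\end{lemm}
\begin{proof}
Let $T$ be the set of functions from $p$ to the transitive closure of $\{m\}$. Put $t'\prec t$ iff $t'(i)\in t(i)$ for all $i\in p$. If $p$ holds, this relation is well-founded by Set induction.

Assume that it is well-founded. We show by induction on $t$ that
\[ K_t=\{x:\forall i\in p\ x=t(i)\} \]
is a set. If $x\in K_t$ and $w\in x$, let $t'$ be the constant function on $p$ with value $w$. Then $t'\in T$, $t'\prec t$ and $w\in K_{t'}$. So $K_t$ is contained in $\Pow(\bigcup_{t'\prec t}K_{t'})$, which is a set by the induction hypothesis and Replacement. Now take for $t$ the constant function with value $m$.
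\end{proof}

\begin{prop}\label{necessity}
In $\IZF$, if a class function $q$ is a quotient map for $\approx$ or for equinumerosity, then {\bf (W)} holds.
\end{prop}
\begin{proof}
Fix a truth value $p$. In each case we exhibit a class function whose values are all equal to a fixed set $m$ if $p$ holds. By Lemma \ref{small}, it then suffices to derive $p$ from the assumption that these values form a set.

For $\approx$, take $x\mapsto q(p,x)$ and $m=q(1,\emptyset)$. By assumption and Separation, we may form the set
\[ S=\{q(p,x): x\text{ is such that }q(p,x)\in x\to p\}. \]
Put $r=q(p,S)$, and suppose $r\in S$. Then $r=q(p,x)$ for some $x$ with $r\in x\to p$. We have $p\vee x=S$, and $p$ follows in both cases. So $r\in S\to p$. But this shows that $r\in S$, and hence $p$ holds.

For equinumerosity, let $y/p$ be the quotient of $y$ which identifies $s$ and $s'$ iff $p\vee s=s'$. Take $y\mapsto q(y/p)$, defined on the inhabited sets $y$, and $m=q(1)$. By assumption and Collection, there is a set $Z$ such that each of these sets $y/p$ is the range of a partial function on $Z$. Let $h$ be a partial function from $Z$ onto $(\Pow Z)/p$, and put
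\[ S=\{w\in Z:\forall S'\subseteq Z\,(h(w)=[S']\wedge w\in S'\to p)\}. \]
Choose $w$ with $h(w)=[S]$. Then $w\in S\to p$. Whenever $h(w)=[S']$ we have $p\vee S'=S$, and therefore $w\in S'\to p$. So $w\in S$, and $p$ holds.
\end{proof}

\subsection{Sufficiency}

We write $\WF(R)$ for the statement that $R=(T,\prec)$ is well-founded. The following lemma provides the erasable records mentioned in the introduction.

\begin{lemm}\label{records}
In $\IZF$ one can define, uniformly in a relation $R$ on a set, a class function $s_R$ such that for every classical base $M$ and all $y,y'\in M$
\[ s_R(y)=s_R(y')\iff\WF(R)\vee y=y'. \]
\end{lemm}
\begin{proof}
If $R$ is well-founded, there is a unique function $e'$ on $T$ with $e'_t=\{(t',e'_{t'}):t'\prec t\}$. Put
\[ e_t=\{w:\WF(R)\wedge w\in e'_t\}. \]
This is a set by Separation, Replacement and Union, whether or not $R$ is well-founded. By $\in$-recursion on $y$, and simultaneously for all $t\in T$, define
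\[ c_t(y)=e_t\cup\{(t',c_{t'}(w)):t'\prec t,\ w\in y\}. \]
Let $s_R(y)$ be the function $t\mapsto c_t(y)$.

If $R$ is well-founded, an induction on $t$ shows that $c_t(y)=e_t$ for all $y$. This proves the implication from right to left.

For the converse, we show by $\in$-induction on $y\in M$ that if $y'\in M$, $y\ne y'$ and $c_t(y)=c_t(y')$, then $t$ is accessible. Let $t'\prec t$. Since $M$ is classical, there is either a $w\in y\setminus y'$ or a $w'\in y'\setminus y$. In the first case $(t',c_{t'}(w))\in c_t(y')$, and in the second $(t',c_{t'}(w'))\in c_t(y)$. In both cases there are two possibilities. If the pair belongs to $e_t$, then $R$ is well-founded and $t'$ is accessible. Otherwise we obtain distinct $w\in y$ and $w'\in y'$ with $c_{t'}(w)=c_{t'}(w')$, and $t'$ is accessible by the induction hypothesis. So $t$ is accessible.

Thus $s_R(y)=s_R(y')$ and $y\neq y'$ together imply $\WF(R)$. As equality on $M$ is decidable, this finishes the proof.
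\end{proof}

\begin{proof}[Proof of Theorem \ref{exactness}]
By Proposition \ref{necessity} it remains to show that 4 implies 1. Take $M$, $C$ and $A$ as in Proposition \ref{soundness}, with global parameters. Since {\bf (W)} is valid and the truth values form a set, the existential quantifier in {\bf (W)} may be bounded by some $V_{\check\gamma}$. So there is a global set $D$ of relations such that it is valid that every truth value is equivalent to $\WF(R)$ for some $R\in D$.

From now on we argue inside the model. Put $B=\sum_{c\in C}A(c)$. Consider a triple $\tau=(\alpha,c,y)\in M$ with $y\in V^\E_\alpha(c)$, and an element $b=(c,a)\in B$. For these, put $v(\tau,b)=\val_\alpha[y,a]$. By Lemma \ref{values}, $v$ is a partial class function from $M\times B$ onto the universe.

Let $E$ be an equivalence relation on a class, and let $x$ be in this class. Say that $(\tau,b)$ \emph{names} $x$ when $v(\tau,b)$ is defined and $v(\tau,b)Ex$. Let $p_\tau(x)$ be the statement that $x$ is named by some $(\sigma,b')$ with $\sigma$ of smaller rank than $\tau$. Define
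\[ q(x)=\{(R,b,s_R(\tau)) : R\in D,\ (\tau,b)\text{ names }x,\ \WF(R)\leftrightarrow p_\tau(x)\}. \]

We check that $q(x)$ is a set. Choose $(\tau_0,b_0)$ naming $x$, and recall that ranks in $M$ satisfy trichotomy. If $\tau$ has larger rank than $\tau_0$, then $p_\tau(x)$ holds. Any $R$ occurring with $\tau$ is then well-founded, so that $s_R(\tau)=s_R(\emptyset)$. The remaining $\tau$ form a set. So $q(x)$ is a set by Replacement and Separation.

Clearly $xEx'$ implies $q(x)=q(x')$. Conversely, assume $q(x)=q(x')$. We show by induction on the rank of $\tau$ that if $(\tau,b)$ names $x$, then $xEx'$. Choose $R\in D$ with $\WF(R)\leftrightarrow p_\tau(x)$. Then $(R,b,s_R(\tau))$ belongs to $q(x')$. So $s_R(\tau)=s_R(\tau')$ for some $\tau'$ such that $(\tau',b)$ names $x'$. By Lemma \ref{records}, either $\tau=\tau'$ or $\WF(R)$. In the first case $xEv(\tau,b)Ex'$. In the second case $p_\tau(x)$ holds, and the induction hypothesis applies. Since $x$ has a name, we conclude that $xEx'$.
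\end{proof}

\subsection{Examples}

We can now settle the conjecture in \cite[Section 4]{bm1}. The two-node Kripke models used here also serve to refute the existence property for $\IZF$ in \cite{fs}.

\begin{coro}
If $\mathbf{ZF}$ is consistent, the syntactic categories of classes of $\IZF$ and $\CZF$ are not bounded exact. Nor does either theory have a definable operation $x\mapsto|x|$ for which it proves that $|x|=|y|$ iff $x$ and $y$ are in bijection.
\end{coro}
\begin{proof}
The relation $\approx$ is bounded, and $\CZF$ is a subtheory of $\IZF$. So by Proposition \ref{necessity} it suffices to find a sheaf model in which {\bf (W)} is not valid.

Take the Sierpi\'nski topos, whose objects are functions $T_0\to T_1$ from an earlier to a later node. Let $p$ hold at the later node only. Suppose a relation at the earlier node is well-founded at the later one. Then its component $\prec_1$ is well-founded. So is $\prec_0$, because the transition function preserves the relation. An inductive subobject therefore contains $T_1$, by induction on $\prec_1$, and then $T_0$, by induction on $\prec_0$. So the relation is already well-founded at the earlier node, and its well-foundedness is not equivalent to $p$.
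\end{proof}

\begin{coro}
The category of classes of the sheaf model over any metric space is exact. In particular, exactness does not imply excluded middle.
\end{coro}
\begin{proof}
A truth value $p$ over an open set $O$ is an open set $U\subseteq O$. Let $O_n$ be the set of points of $O$ at distance less than $2^{-n}$ from $O\setminus U$; it is empty if $U=O$. Define $T\subseteq\omega$ by $\sem{n\in T}=O_n$, and let $n+1\prec n$ whenever both belong to $T$.

Every point of $U$ has a neighbourhood which misses some $O_n$. On that neighbourhood $T$ is bounded, hence well-founded. Conversely, $U\cup O_n=O$, so $p\vee n\in T$ is valid for all $n$. If $T$ is well-founded, an induction along $\prec$ shows that $n\in T$ implies $p$. Then $p\vee0\in T$ gives $p$. So {\bf (W)} is valid, and Theorem \ref{exactness} applies. Excluded middle fails over the real line.
\end{proof}

\begin{rema}
The principle {\bf (W)} is a transfinite weakening of Kripke's schema \cite{tvd}, which says that every proposition has the form $\exists n\,f(n)=1$ for a binary sequence $f$. Such a proposition holds iff the relation $n+1\prec n$ is well-founded on $\{n:\forall i<n\ f(i)=0\}$. So in sheaf models Kripke's schema implies that all classes have quotients. We do not know whether {\bf (W)} implies exactness over $\IZF$ without {\bf (Sh)}.
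\end{rema}

\appendix

\section{Set-theoretic axioms}

The theory $\IZF$ is based on intuitionistic logic. Its axioms are Extensionality, Empty set, Pairing, Union, Power set and Infinity, together with the following schemes for arbitrary formulas $\phi$.
\begin{description}
\item[Set induction:] $\forall x\,(\forall y\in x\,\phi(y)\to\phi(x))\to\forall x\,\phi(x)$.
\item[Full separation:] $\exists b\,\forall x\,(x\in b\leftrightarrow x\in a\wedge\phi(x))$.
\item[Collection:] $\forall x\in a\,\exists y\,\phi(x,y)\to\exists b\,\forall x\in a\,\exists y\in b\,\phi(x,y)$.
\end{description}
These imply Replacement and justify definitions by recursion on $\in$ and on well-founded relations. For the axioms of $\CZF$, see \cite[Appendix A]{bm1}. We only use that they are theorems of $\IZF$.

\end{document}
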